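\documentclass[12pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\titleformat{\section}[hang]{\centering\Large\bfseries}{\thesection.}{0.5cm}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\KM}{K^{\mathrm{M}}}
\newcommand{\pf}{\mathrm{pf}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{\textbf{\scshape Gluing, density, and a conjecture of Kato and Kuzumaki}}
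\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small
\textbf{Résumé.} Nous donnons des preuves courtes des deux résultats principaux d'Izquierdo sur la conjecture de Kato et Kuzumaki. Le principe local-global pour les groupes de normes s'obtient en recollant deux homomorphismes, sans tores ni théorème de dualité. Le cas de $\mathbb{C}(x_1,\dots,x_n)((t))$ résulte de la densité du sous-corps $\mathbb{C}(x_1,\dots,x_n,t)$, sans théorème de Greenberg ni théorie des modèles.\\

\textbf{Abstract.} We give short proofs of Izquierdo's two main results on the conjecture of Kato and Kuzumaki. The local-global principle for norm groups over global fields is obtained by gluing two homomorphisms, with no tori and no duality theorem. The conjecture for $\mathbb{C}(x_1,\dots,x_n)((t))$ is deduced from the density of the subfield $\mathbb{C}(x_1,\dots,x_n,t)$, with no use of Greenberg's theorem or of model theory.
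\normalsize

\section*{Introduction}

For a scheme $Z$ of finite type over a field $K$, let $N_q(Z/K)$ be the subgroup of the Milnor group $\KM_q(K)$ generated by the norms from the finite extensions of $K$ over which $Z$ has a point. Following Kato and Kuzumaki \cite{KK}, one calls $K$ a $C_i^q$ field when $N_q(Z/K')=\KM_q(K')$ for all finite extensions $K'/K$ and all hypersurfaces $Z\subset\mathbb{P}^n_{K'}$ whose degree $d$ satisfies $d^i\leq n$. They conjectured that, for perfect fields, this amounts to having cohomological dimension at most $i+q$.

The conjecture fails for some specially constructed fields, but it remains of interest for the fields of arithmetic and geometry. Wittenberg \cite{Wit} proved the property $C_1^1$ for $p$-adic fields and for totally imaginary number fields. Izquierdo \cite{Izq} then obtained two main results: a local-global principle for $N_1$ over number fields, extending one of Kato and Saito \cite{KS}, and the whole conjecture for $\mathbb{C}(x_1,\dots,x_n)((t))$. These are his Theorems A and D, and his Theorems B and C are their companions. We prove all four at full strength and keep his lettering. We do not treat his Theorem E, a partial result about hypersurfaces of prime degree.\\

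The first section deals with number fields. The statement in \cite{Izq} assumes that $Z$ is proper, which we shall not need.

\begin{thmx}\emph{(Theorem \ref{nf})}\label{A}\\
Let $Z$ be a scheme of finite type over a number field $K$. If $Z$ has a geometrically integral closed subscheme, then the map
$$K^{\times}/N_1(Z/K)\longrightarrow\prod_{v}K_v^{\times}/N_1(Z_v/K_v)$$
is injective. Here $v$ runs over all places of $K$, and $Z_v=Z\times_K K_v$.
\end{thmx}

Izquierdo reduces this to a Hasse principle for multinorm equations due to Demarche and Wei \cite[Theorem 1]{DW}. They prove that principle by showing that a Tate--Shafarevich group of the character module of a torus vanishes, and then applying global duality for tori. Related cases are treated by Pollio and Rapinchuk \cite{PR}, using deflation maps in Tate cohomology, and by Macedo \cite{Mac}, using generalized representation groups after Drakokhrust and Platonov.

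We keep the outline of Izquierdo's reduction, with a lemma on primitive elements in place of the theorems of Greenberg and Bertini. The main simplification is in the arithmetic step, Proposition \ref{glue}, which we prove directly in a few lines. The norms from two linearly disjoint fields define homomorphisms on two subgroups of the Weil group; these homomorphisms glue, and the result follows. The Weil group is only a convenience here: classical abelian class field theory is enough (Remark \ref{artin}).

In the second section, the same proof gives the version in positive characteristic. Let $N_1^s(Z/K)$ be the group generated by the norms from the maximal separable subextensions of the finite extensions of $K$ over which $Z$ has a point.

\begin{thmx}\emph{(Theorem \ref{ff})}\label{B}\\
Let $Z$ be a scheme of finite type over a global field $K$ of characteristic $p>0$. If $Z$ has a geometrically irreducible closed subscheme, then the map
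$$K^{\times}/N_1^s(Z/K)\longrightarrow\prod_{v}K_v^{\times}/N_1^s(Z_v/K_v)$$
is injective.
\end{thmx}

The third section concerns function fields. The argument there is Izquierdo's and is already short. We include it in the form needed afterwards.

\begin{thmx}\emph{(Theorem \ref{geom})}\label{C}\\
If $k$ is algebraically closed of characteristic $0$ and $i+q=n$, then $k(t_1,\dots,t_n)$ has the property $C_i^q$.
\end{thmx}

In the fourth section we pass to Laurent series.

\begin{thmx}\emph{(Theorem \ref{loc})}\label{D}\\
If $k$ is algebraically closed of characteristic $0$ and $i+q=n\geq1$, then $k(t_1,\dots,t_{n-1})((t))$ has the property $C_i^q$.
\end{thmx}

The proof in \cite{Izq} reworks Greenberg's approximation theorem \cite{Gre} so as to control its constants in the tower obtained by adjoining the roots of $t$. It treats two kinds of symbols separately, and uses the Bloch--Kato conjecture when $i=0$. Gambardella and Kartas \cite{GK} have since given another proof, which covers iterated Laurent series and rests on Ax--Kochen--Ershov principles.

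Our observation is that the entries of any symbol can be moved into the dense subfield $k(t_1,\dots,t_{n-1},t)$. All symbols and all pairs $(i,q)$ are then handled at once, and the only extra ingredient is that the property $C_i$ passes from a dense subfield to a henselian field of characteristic $0$ (Proposition \ref{dense}). This fact also follows from Moret-Bailly's extension of Greenberg's theorem \cite{MB}. We prove it from scratch, by a version with subsequences of the ultraproduct argument of Becker, Denef, Lipshitz and van den Dries \cite{BDLD} on which \cite{MB} is based. The fifth section contains a question.

\subsection*{Background}

A field is $C_i$ if every form of degree $d\geq1$ in more than $d^i$ variables over it has a nontrivial zero. By the theorem of Tsen and Lang, a field of transcendence degree at most $i$ over an algebraically closed field is $C_i$. The norm of any finite extension of a $C_1$ field is surjective. See \cite[II, \S3 and \S4.5]{Ser}.

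The group $\KM_q(K)$ is generated by the symbols $\{a_1,\dots,a_q\}$, which are multilinear in $a_1,\dots,a_q\in K^\times$; for $q=0$ the only symbol is $1\in\mathbb{Z}$. We use the following properties of norms in finite extensions \cite[\S7.3]{GS}:
\begin{itemize}
\item they are transitive, and are given by the degree for $q=0$ and by the usual norm for $q=1$;
\item (projection formula) $N_{E/K}$ is linear over the ring $\KM_*(K)$;
\item (base change) if $M'/M$ is finite separable and $K\supset M$ is any field, with $M'\otimes_MK=\prod_jE_j$, then $N_{M'/M}(\beta)_K=\sum_jN_{E_j/K}(\beta_{E_j})$.
\end{itemize}

We use Hilbert's irreducibility theorem in the following form \cite[Corollary 12.2.3 and Theorem 13.4.2]{FJ}. Let $L/K$ be a finite separable extension of global fields and let $U=(U_1,\dots,U_e)$. Suppose that $g\in K[U,T]$ is monic and separable in $T$ and irreducible over $L(U)$, and that $0\neq h\in K[U]$. Then there is $a\in K^e$ such that $h(a)\neq0$ and $g(a,T)$ is irreducible over $L$.

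\section{Number fields}

Our goal in this section is the following statement.

\begin{theorem}\label{nf}
Let $Z$ be a scheme of finite type over a number field $K$, with a geometrically integral closed subscheme $Y$. If $x\in K^\times$ lies in $N_1(Z_v/K_v)$ for every place $v$, then $x\in N_1(Z/K)$.
\end{theorem}

\begin{notation}\label{weil}
Let $K$ be any global field, with separable closure $K^s$. For a finite subextension $E$ of $K^s/K$, we write $G_E=\Gal(K^s/E)$, we denote by $I_E$ the group of idèles, and we put $C_E=I_E/E^\times$.

We state class field theory in Weil's form \cite[\S1]{Tat}. There is a topological group $W_K$ with a continuous homomorphism $W_K\to G_K$ of dense image. Let $W_E$ be the preimage of $G_E$. There are continuous surjective homomorphisms $\rho_E\colon W_E\to C_E$, the kernel of $\rho_E$ being the closure of the commutator subgroup of $W_E$, such that:
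\begin{itemize}
\item[(a)] if $E\subset E'$, the restriction of $\rho_E$ to $W_{E'}$ is $N_{E'/E}\circ\rho_{E'}$;
\item[(b)] if $E/K$ is Galois, then $\rho_E(\tau\sigma\tau^{-1})=\tau\cdot\rho_E(\sigma)$ for $\sigma\in W_E$ and $\tau\in W_K$.
\end{itemize}
\end{notation}

The next proposition is the case of \cite[Theorem 1]{DW} that we need.

\begin{proposition}\label{glue}
Let $L/K$ be a finite Galois extension of global fields, and let $F_1,\dots,F_r$ be subextensions, with $r\geq1$. Let $F_0/K$ be a finite separable extension with $F_0\cap L=K$. If $x\in K^\times$ can be written as $\prod_{s=0}^rN_{F_s/K}(\xi_s)$ with $\xi_s\in I_{F_s}$, then $x$ belongs to
$$H=\prod_{s=0}^rN_{F_s/K}(F_s^\times).$$
\end{proposition}

\begin{proof}
The abelian group $B=I_K/H$ is Hausdorff, because $K^\times$ is discrete in $I_K$. If $E$ contains one of the $F_s$, then $N_{E/K}(E^\times)\subset H$, so we have a continuous homomorphism
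$$\varphi_E\colon W_E\xrightarrow{\ \rho_E\ }C_E\xrightarrow{\ N_{E/K}\ }B.$$
By (a), these maps are compatible with restriction. By (b), $\varphi_L$ is invariant under conjugation by $W_K$.

Since $F_0\cap L=K$, the group $W_{F_0}$ maps onto $\Gal(L/K)$, and so $W_K=W_LW_{F_0}$. Define $\varphi\colon W_K\to B$ by
$$\varphi(\sigma\tau)=\varphi_L(\sigma)\,\varphi_{F_0}(\tau)\qquad(\sigma\in W_L,\ \tau\in W_{F_0}).$$
This is well defined, as $\varphi_L$ and $\varphi_{F_0}$ agree on $W_L\cap W_{F_0}=W_{LF_0}$. It is a homomorphism, as $\sigma\tau\sigma'\tau'=\sigma(\tau\sigma'\tau^{-1})\cdot\tau\tau'$ and $\varphi_L$ is invariant. It is continuous, being so on the open subgroup $W_L$. It is therefore trivial on $\ker\rho_K$. Moreover $\varphi$ extends every $\varphi_{F_s}$: for $s\geq1$ the inclusion $W_L\subset W_{F_s}$ gives $W_{F_s}=W_LW_{F_0F_s}$, and the two maps agree on both factors.

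Choose $\gamma_s\in W_{F_s}$ such that $\rho_{F_s}(\gamma_s)$ is the class of $\xi_s$, and put $\gamma=\gamma_0\cdots\gamma_r$. Then $\varphi(\gamma)$ is the class of $x$ in $B$. By (a), $\rho_K(\gamma)$ is the class of $x$ in $C_K$, which is trivial. Hence $\varphi(\gamma)=1$, that is, $x\in H$.
\end{proof}

To produce points of varieties, we shall always use the following standard consequence of the primitive element theorem.

\begin{lemma}\label{form}
Let $V$ be an integral affine scheme of finite type over a field $E$. There are regular functions $u=(u_1,\dots,u_e)$ and $w$ on $V$, with $u_1,\dots,u_e$ algebraically independent over $E$, and polynomials $g\in E[U,T]$ and $0\neq h\in E[U]$, such that:
\begin{itemize}
\item[(i)] $g(u,T)$ is the monic minimal polynomial of $w$ over $E(u)$, and the discriminant of $g$ with respect to $T$ divides $h$;
\item[(ii)] if $g(a,b)=0$ and $h(a)\neq0$ for some $(a,b)$ with coordinates in a perfect field $E'\supset E$, then $V(E')\neq\emptyset$.
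\end{itemize}
\end{lemma}

\begin{proof}
By Noether normalization, $\mathcal{O}(V)$ is finite over a polynomial ring $E[u]$. Let $w\in\mathcal{O}(V)$ generate the maximal separable subextension of $E(V)/E(u)$. Its minimal polynomial $g(u,T)$ has coefficients in $E[u]$ and nonzero discriminant. Let $\pi$ be a power of the characteristic exponent such that $E(V)^\pi\subset E(u)[w]$; thus $\pi=1$ in characteristic $0$. Clearing denominators for finitely many generators of $\mathcal{O}(V)$, we find a nonzero multiple $h$ of the discriminant such that
$$\mathcal{O}(V)^\pi\subset E[u,w,1/h(u)]\cong E[U,T,1/h]/(g).$$
A pair $(a,b)$ as in (ii) defines an $E$-homomorphism $\lambda$ from this ring to $E'$, and $z\mapsto\lambda(z^\pi)^{1/\pi}$ is an $E'$-point of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nf}]
Call a finite extension of $K$ or of $K_v$ \emph{admissible} if $Z$ has a point over it.

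\medskip
\noindent\emph{Step 1: every admissible extension $M/K_v$ contains an admissible extension $F/K$.}
An $M$-point of $Z$ gives a $K$-embedding $K(V)\subset M$, for some integral affine locally closed subscheme $V$ of $Z$. Apply Lemma \ref{form} to $V$. Then $u\in M^e$ satisfies $h(u)\neq0$, and $w\in M$ is a simple root of $g(u,T)$. The field $M$ is a completion of a finite extension of $K$, so we can approximate $u$ by a tuple $a\in M^e$ algebraic over $K$. If $a$ is close enough to $u$, then $h(a)\neq0$, and $g(a,T)$ has a root $b\in M$ by the implicit function theorem. Take $F=K(a,b)$.

\medskip
\noindent\emph{Step 2: $x=\prod_{s=1}^rN_{F_s/K}(\xi_s)$, with $F_s$ admissible and $\xi_s\in I_{F_s}$.}
Fix an admissible $F_1/K$. Outside a finite set $S$, every place $v$ is finite and unramified in $F_1$, and $x$ is a unit at $v$. Then $x$ is the norm of a unit at a place of $F_1$ above $v$. This gives $\xi_1\in I_{F_1}$ whose norm is $x$ outside $S$ and $1$ on $S$.

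For $v\in S$, the hypothesis expresses $x\in K_v^\times$ as a product of elements $N_{M/K_v}(y)$ with $M$ admissible. Take $F\subset M$ as in Step 1. Its closure in $M$ is a completion $F_{v'}$, and $N_{M/K_v}(y)$ is the norm of the idèle of $F$ equal to $N_{M/F_{v'}}(y)$ at $v'$ and to $1$ elsewhere. These finitely many idèles are $\xi_2,\dots,\xi_r$.

\medskip
\noindent\emph{Step 3: conclusion.}
Embed $F_1,\dots,F_r$ in a finite Galois extension $L/K$. Apply Lemma \ref{form} to a nonempty affine open subscheme $V$ of $Y_{\mathrm{red}}$. As $V$ is geometrically irreducible and $L/K$ is separable, $K(V)\otimes_KL$ is a field. Its subring $L(u)[T]/(g(u,T))$ is thus a domain, so $g$ is irreducible over $L(U)$. Hilbert's theorem gives $a\in K^e$ with $h(a)\neq0$ and $g(a,T)$ irreducible over $L$. A root of $g(a,T)$ generates an admissible extension $F_0/K$ with $F_0\cap L=K$. Proposition \ref{glue}, with $\xi_0=1$, shows that $x\in N_1(Z/K)$.
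\end{proof}

\begin{remark}\label{artin}
Over a number field, Proposition \ref{glue} can be proved in the same way without Weil groups. Put $m=2[L:K]$. The Artin map induces a topological isomorphism $C_E/C_E^m\cong G_E^{\mathrm{ab}}/m$. Its inverse gives a continuous surjection $\rho_E\colon G_E\to C_E/C_E^m$ satisfying (a) and (b), whose kernel is topologically generated by commutators and $m$-th powers.

Replace $W_E$ by $G_E$ and $B$ by $I_K/HI_K^m$. This group is still Hausdorff. Indeed $I_K^m$ is closed, and the image of $K^\times$ in $I_K/I_K^m$ is discrete: the elements of $K^\times$ whose valuations are all divisible by $m$ are finite in number modulo $m$-th powers, by the finiteness of the class group and the unit theorem.

The proof above now gives $x\in HI_K^m$. By the Grunwald--Wang theorem \cite[Chapter X]{AT}, an element of $K^\times$ which is an $m$-th power at every place is an $(m/2)$-th power in $K$. Such an element is a norm from $L$, and so $x\in H$.
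\end{remark}

\section{Global fields of positive characteristic}

Proposition \ref{glue} and Lemma \ref{form} hold in all characteristics, so only the meaning of the word ``admissible'' has to change.

\begin{theorem}\label{ff}
Let $Z$ be a scheme of finite type over a global field $K$ of characteristic $p>0$, with a geometrically irreducible closed subscheme $Y$. If $x\in K^\times$ lies in $N_1^s(Z_v/K_v)$ for every place $v$, then $x\in N_1^s(Z/K)$.
\end{theorem}

\begin{proof}
Call a finite \emph{separable} extension $F$ of $K$ or of $K_v$ admissible if $Z$ has a point over the perfect closure $F^{\pf}$. Equivalently, $Z$ has a point over a finite purely inseparable extension of $F$. The groups $N_1^s$ are therefore generated by the norms from admissible extensions. We follow the proof of Theorem \ref{nf}.

In Step 1, the scheme $Z$ has a point over the complete field $M'=M^{1/p^c}$ for some $c$. By Krasner's lemma, $M$ is a completion of a finite extension of $K$. The elements algebraic over $K$ are thus dense in $M$, and hence in $M'$. Working in $M'$, we obtain $a,b$ algebraic over $K$ with $Z(K(a,b)^{\pf})\neq\emptyset$. The maximal separable subextension $F$ of $K(a,b)/K$ is admissible. It lies in $M$, because $M'/M$ is purely inseparable.

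Steps 2 and 3 are unchanged. In Step 3, the extension $F_0/K$ is separable because the discriminant of $g$ does not vanish at $a$, and it is admissible by Lemma \ref{form}(ii).
\end{proof}

\section{Function fields over an algebraically closed field}

From now on, $k$ is algebraically closed of characteristic $0$. When $M\subset K$, the algebraic closure $\overline{M}$ and all composita are taken inside $\overline{K}$. The proofs in this section follow \cite[\S3]{Izq}.

\begin{proposition}\label{norms}
Let $M/k$ have transcendence degree at most $q$, and let $\alpha\in\KM_q(M)$.
\begin{itemize}
\item[(i)] The element $\alpha$ is a norm from every finite extension $M'/M$.
\item[(ii)] For any field $K\supset M$, the element $\alpha_K$ is a norm from every finite subextension of $\overline{M}K/K$.
\end{itemize}
\end{proposition}

\begin{proof}
A finite subextension of $\overline{M}K/K$ lies in $M'K$ for some finite Galois extension $M'/M$, and $M'\otimes_MK$ is a product of copies of $M'K$. So (i) implies (ii), by base change.

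We prove (i) by induction on $q$. If $q=0$, then $M'=M=k$. If $q\geq1$, we may assume that $\alpha=\{a_1,\dots,a_q\}$. Choose a field $M_0$ between $k(a_1,\dots,a_{q-1})$ and $M$, with $\trdeg(M_0/k)\leq q-1$ and $\trdeg(M/M_0)\leq1$. The field $\Omega=\overline{M_0}M$ is $C_1$, so $a_q=N_{M'\Omega/\Omega}(b)$ for some $b$. For a large enough finite subextension $E$ of $\Omega/M$, we have $b\in M'E$ and $[M'E:E]=[M'\Omega:\Omega]$, hence $a_q=N_{M'E/E}(b)$. By (ii) for $q-1$, we can write $\{a_1,\dots,a_{q-1}\}=N_{E/M}(\beta)$. The projection formula gives
$$N_{M'E/M}(\{\beta,b\})=N_{E/M}(\{\beta,a_q\})=\alpha,$$
and so $\alpha$ is a norm from $M'$.
\end{proof}

\begin{corollary}\label{omega}
Let $k\subset K_0\subset K$ be fields with $\trdeg(K_0/k)\leq i+q$, and let $\alpha\in\KM_q(K)$ be a symbol with entries in $K_0$. There is an algebraic extension $\Omega_0$ of $K_0$ which is $C_i$, and such that $\alpha$ is a norm from every finite subextension of $\Omega_0K/K$.
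\end{corollary}

\begin{proof}
Choose a field $M$ between $k$ and $K_0$ which contains the entries of $\alpha$, with $\trdeg(M/k)\leq q$ and $\trdeg(K_0/M)\leq i$. Then $\Omega_0=\overline{M}K_0$ is $C_i$ by the theorem of Tsen and Lang, and Proposition \ref{norms}(ii) applies.
\end{proof}

\begin{theorem}\label{geom}
Every field $K$ of transcendence degree at most $i+q$ over $k$ is $C_i^q$.
\end{theorem}

\begin{proof}
The hypothesis passes to finite extensions, so it is enough to consider a hypersurface $Z\subset\mathbb{P}^n_K$ of degree $d$ with $d^i\leq n$. Given a symbol $\alpha$, apply Corollary \ref{omega} with $K_0=K$. Then $Z$ has a point over a finite subextension of $\Omega_0/K$, and $\alpha$ is a norm from it.
\end{proof}

\section{Local fields}

\subsection{Strategy}

We call a field \emph{henselian} if it carries a non-archimedean absolute value which extends uniquely to its algebraic closure. Complete fields are henselian, and so are algebraic extensions of henselian fields.

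Suppose that $K$ is henselian and that the field $K_0$ of Corollary \ref{omega} is dense in $K$. Then $\Omega_0$ is dense in $\Omega_0K$. We show that this forces $\Omega_0K$ to be $C_i$, after which the proof of Theorem \ref{geom} applies. For instance, if $K=\mathbb{C}(x)((t))$, $K_0=\mathbb{C}(x,t)$ and $\alpha=\{t\}$, then $\Omega_0=\overline{\mathbb{C}(t)}(x)$, and $\Omega_0K$ is the field of Puiseux series used in \cite{Izq}. The idea of finding approximate zeros in a $C_i$ subfield comes from the treatment of this case there.

\subsection{Dense subfields and the property $C_i$}

\begin{proposition}\label{dense}
Let $\Omega$ be a henselian field of characteristic $0$. If $\Omega$ has a dense subfield $\Omega_0$ which is $C_i$, then $\Omega$ is $C_i$.
\end{proposition}

\begin{proof}
Let $f\in\Omega[X_0,\dots,X_n]$ be a form of degree $d$, with $d^i\leq n$. It is a limit of forms $f_\nu$ of degree $d$ over $\Omega_0$. Each $f_\nu$ has a nontrivial zero $x_\nu$, which we divide by a coordinate of largest absolute value. After extracting a subsequence and renumbering the variables, we may assume that $X_0(x_\nu)=1$ for all $\nu$. The sequence $(x_\nu)$ is bounded and $f(x_\nu)\to0$.

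For each subsequence of $(x_\nu)$, the polynomials whose values along it tend to $0$ form a proper ideal of $\Omega[X_0,\dots,X_n]$. As this ring is noetherian, we may pass to a subsequence whose ideal $P$ is maximal among these ideals. No further extraction enlarges $P$, so
$$\liminf|z(x_\nu)|>0\qquad\text{for every polynomial }z\notin P.$$
In particular $P$ is prime. Since $P$ contains $f$ and $X_0-1$, it suffices to find an $\Omega$-point of $V=\Spec\,\Omega[X_0,\dots,X_n]/P$.

Apply Lemma \ref{form} to $V$. Lift $u$ and $w$ to polynomials, and let $a_\nu$ and $b_\nu$ be their values at $x_\nu$. These values are bounded. As $g(u,w)\in P$ and $h(u)\notin P$, we have
$$g(a_\nu,b_\nu)\to0\qquad\text{and}\qquad\liminf|h(a_\nu)|>0.$$
For large $\nu$, the monic polynomials $g(a_\nu,T)$ thus have bounded roots in $\overline{\Omega}$, and discriminants bounded away from $0$. So there is $\delta>0$ such that, for large $\nu$, any two distinct roots of $g(a_\nu,T)$ are at distance at least $\delta$.

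The product of the distances from $b_\nu$ to these roots is $|g(a_\nu,b_\nu)|$, which tends to $0$. For large $\nu$, some root $b$ therefore satisfies $|b-b_\nu|<\delta$, and it is the only such root by the ultrametric inequality. The group $\Gal(\overline{\Omega}/\Omega)$ acts by isometries, so it fixes $b$. Hence $b\in\Omega$, and Lemma \ref{form}(ii) applied to $(a_\nu,b)$ gives $V(\Omega)\neq\emptyset$.
\end{proof}

\subsection{The field $k(t_1,\dots,t_{n-1})((t))$ is $C_i^q$}

\begin{theorem}\label{loc}
Let $K$ be a henselian field with a dense subfield $K_0$ which contains $k$ and has transcendence degree at most $i+q$ over it. Then $K$ is $C_i^q$. In particular, $k(t_1,\dots,t_{n-1})((t))$ is $C_i^q$ whenever $i+q=n$.
\end{theorem}

\begin{proof}
By Krasner's lemma, a finite extension of $K$ can be written as $K(\theta)$ with $\theta$ algebraic over $K_0$, and $K_0(\theta)$ is dense in it. The hypothesis thus passes to finite extensions, and it is enough to consider a hypersurface $Z\subset\mathbb{P}^N_K$ of degree $d$ with $d^i\leq N$.

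Let $m$ be the degree of a closed point of $Z$, so that $N_q(Z/K)$ contains $m\KM_q(K)$. By Hensel's lemma, the elements of $K$ close to $1$ are $m$-th powers. Hence $K^\times=K_0^\times K^{\times m}$, and we only have to show that $N_q(Z/K)$ contains every symbol $\alpha$ with entries in $K_0$.

Take $\Omega_0$ as in Corollary \ref{omega}. The field $\Omega=\Omega_0K$ is algebraic over $K$, hence henselian. Its elements are $K$-linear combinations of elements of $\Omega_0$. Approximating the coefficients by elements of $K_0\subset\Omega_0$, we see that $\Omega_0$ is dense in $\Omega$. By Proposition \ref{dense}, the field $\Omega$ is $C_i$. So $Z$ has a point over a finite subextension of $\Omega/K$, and $\alpha$ is a norm from that subextension.

For the last assertion, take $K_0=k(t_1,\dots,t_{n-1},t)$.
\end{proof}

\section{A question}

The field $k((t_1))((t_2))$ has no dense subfield of finite transcendence degree over $k$, so Theorem \ref{loc} does not reach the iterated Laurent series fields treated in \cite{GK}.

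\begin{question}
Can the density argument be iterated, so as to prove the conjecture of Kato and Kuzumaki for $k(x_1,\dots,x_m)((t_1))\cdots((t_n))$ without model theory?
\end{question}

\end{document}
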